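\documentclass[aps,prl,twocolumn]{revtex4-1}

\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,dsfont,physics}
\usepackage[colorlinks,breaklinks]{hyperref}

\newcommand{\id}{\mathds{1}}
\newcommand{\md}{\mathrm{d}}
\newcommand{\mi}{\mathrm{i}}
\newcommand{\rob}{\mathcal{R}}
\newcommand{\E}{\mathds{E}}
\newcommand{\Prob}{\mathds{P}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Maximal set coherence: any number of states in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  A set of quantum states can be coherent in every basis, and its robustness of set coherence measures the resulting advantage in discrimination games.
  The largest value of this advantage has been known only in a few qubit cases.
  Here we prove that for $n$ states of dimension $d$ it is always of order $\min(n,d)$, and we find its exact leading term when $n\gg d$.
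  We also show that the largest max-robustness falls short of its ceiling $d-1$ by an amount of order $d\,n^{-2/(d-1)}$, uniformly in $n$ and $d$, a rate reached by explicit sets.
  For qubits we obtain the largest max-robustness for every $n$ and solve the open five-state problem for the mean-robustness.
  The law $\min(n,d)$ extends to quantum measurements.
\end{abstract}

\maketitle

\textit{Introduction.---}
Superposition is behind most of the advantages that quantum systems offer for processing information.
The resource theory of coherence makes this quantitative~\cite{BCP14,SAP17}.
In particular, the robustness of coherence of a state tells by how much it can outperform all states that are diagonal in a given basis~\cite{NBC+16,PCB+16}.

No such basis is needed when several states are considered together~\cite{HSS07,GB20}.
Designolle, Uola, Luoma, and Brunner~\cite{DULB21} defined the max-robustness and the mean-robustness of set coherence by minimising over all bases, and identified both with advantages in discrimination games.
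Since then, set coherence has been characterised through Bargmann invariants~\cite{WG26}, methods have been developed to certify the coherence of large sets~\cite{CDB+26}, and the mean-robustness of qubit sets has been bounded in terms of overlaps~\cite{LWZ25} and measured~\cite{ZLZZ26}.

A basic question about any resource is how much of it there can be.
Ref.~\cite{DULB21} answers it for $n=2,3,4,6,\infty$ qubit states in the case of the mean-robustness, and for $n=2,\infty$ qubit states in the case of the max-robustness.
In dimension $d>2$ it gives upper bounds growing linearly with $d$, without matching constructions.
The closest later result that we know of is due to Kodukhov~\cite{Kod26}, who showed that the continuous Haar ensemble maximises an entropic counterpart of the mean-robustness.
This leaves open what a given finite number of states can achieve.

In this work, we determine the largest advantage up to universal constants for all $n$ and $d$, mixed states included, and to leading order when $n/d\to\infty$.
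We first recall the definitions and give two exact results for qubits.
We then present our main results, which concern arbitrary dimensions.
Finally, we turn to measurements and to the consequences for games.

\textit{Set coherence.---}
The robustness of coherence $C(\varrho)$ of a state on $\mathds{C}^d$ is given by
\begin{equation}\label{eqn:C}
  1+C(\varrho)=\min\{\tr D\mid D\text{ diagonal},\ D\geq\varrho\}.
\end{equation}
It is convex and at most $d-1$.
It equals $\|\psi\|_1^2-1$ for a pure state, where $\|\psi\|_1=\sum_i|\psi_i|$, and $2|\varrho_{01}|$ for a qubit~\cite{PCB+16}.
For a set $\vec\varrho=\{\varrho_j\}_{j=1}^n$, the max- and mean-robustness are~\cite{DULB21}
\begin{align}
  \rob(\vec\varrho)&=\min_U\max_jC(U\varrho_jU^\dagger),\\
  \rob_1(\vec\varrho)&=\min_U\frac1n\sum_jC(U\varrho_jU^\dagger),
\end{align}
with $U$ unitary.
We denote by $\rob^*(n,d)$ and $\rob_1^*(n,d)$ their maxima over all sets of $n\geq2$ states in dimension $d\geq2$.
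The general bounds available so far are~\cite{DULB21}
\begin{equation}\label{eqn:old}
  \rob^*\leq d-1,\qquad\rob_1^*\leq(1-1/n)(d-1).
\end{equation}

\textit{Sets of qubit states.---}
A qubit basis is an axis $\vec p$ of the Bloch sphere, and in this basis a state with Bloch vector $\vec q$ has robustness $\|\vec p\times\vec q\,\|$.
Both maxima are therefore reached on unit vectors $\vec q_1\ldots\vec q_n$.

For the max-robustness, the question turns out to be a covering problem.
Jiang and Polyanskii~\cite{JP17} proved Fejes T\'oth's conjecture that zones covering the sphere have total width at least $\pi$, a zone of width $w$ being the set of points within distance $w/2$ of a great circle.
Applying this to the great circles orthogonal to the $\vec q_j$ and letting $w$ increase to $\pi/n$ yields an axis with $|\vec p\cdot\vec q_j|\geq\sin(\pi/2n)$ for all $j$.
Conversely, take coplanar $\vec q_j$ at angles $j\pi/n$.
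Any $\vec p$ is orthogonal to some line of their plane, which lies within $\pi/2n$ of some $\vec q_j$, so that $|\vec p\cdot\vec q_j|\leq\sin(\pi/2n)$.
Hence
\begin{equation}\label{eqn:zone}
  \rob^*(n,2)=\cos\frac{\pi}{2n}.
\end{equation}
This proves the value $\sqrt3/2$ suggested by the numerics of Ref.~\cite{DULB21} for $n=3$.
For $n=4$ it gives $0.9239$, above the best value of about $0.91$ reported there.

For the mean-robustness, the cases $n=4,6$ were obtained from universally optimal configurations of lines~\cite{CK07}.
This route is closed for $n=5$, since no configuration of five lines in $\mathds{R}^3$ is universally optimal~\cite{CW12}.
We solve this case in Appendix~A by passing to the kernel of the Gram matrix.
Let $\gamma_\pm=(3\pm\sqrt5)/2$ and let $c\approx6.72$ be the positive solution of
\begin{equation}\label{eqn:c}
  \frac{\gamma_-}{\sqrt{c+\gamma_-}}+\frac{\gamma_+}{\sqrt{c+\gamma_+}}=1.
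\end{equation}
Then
\begin{equation}\label{eqn:five}
  \rob_1^*(5,2)=\frac25\sum_\pm\sqrt{\frac{c}{c+\gamma_\pm}}\approx0.7284.
\end{equation}
Up to rotations, relabelling, and reversal of Bloch vectors, the only optimal set is the pentagonal cone
\begin{equation}\label{eqn:cone}
  \vec q_j=\Big(\sqrt{1-h}\cos\tfrac{2\pi j}5,\sqrt{1-h}\sin\tfrac{2\pi j}5,\sqrt h\Big),
\end{equation}
where $h\approx0.319$ is fixed by $\vec q_1\cdot\vec q_2=\sqrt{\gamma_+/(c+\gamma_+)}$.

\textit{Qudits.---}
Our first main result is that, for all $n,d\geq2$,
\begin{equation}\label{eqn:order}
  \frac{\min(n,d)}{27}\leq1+\rob_1^*\leq1+\rob^*\leq\min(n,d).
\end{equation}
The upper bound is elementary.
In an eigenbasis of $\sum_j\varrho_j$, this operator of trace $n$ is feasible in Eq.~\eqref{eqn:C} for all the states at once.
Thus, contrary to what Eq.~\eqref{eqn:old} allows, the coherence of $n$ mixed states stays bounded as the dimension grows.
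For the lower bound, we construct in Appendix~B states that are strongly coherent in every basis, starting from a subspace whose vectors are all spread over many blocks.
The same construction gives, for $k=\lfloor d/n\rfloor\geq2$,
\begin{equation}\label{eqn:quarter}
  1+\rob_1^*\geq\frac{n-1/k}{4}\Big(1-\frac1{\sqrt k}\Big)^2,
\end{equation}
so that for $d\gg n$ the two sides differ only by a factor of four.

Second, we find how closely a finite set can approach the ceiling $d-1$.
For all $n,d\geq2$ we have (see Appendix~C)
\begin{equation}\label{eqn:gap}
  \frac{d}{52}\,n^{-\frac2{d-1}}\leq d-1-\rob^*\leq8d\,n^{-\frac2{d-1}}.
\end{equation}
The ceiling is therefore approached in every dimension, but never attained.
The rate is achieved by the $k^{d-1}$ phase states
\begin{equation}\label{eqn:phase}
  \frac1{\sqrt d}\sum_{l=1}^de^{2\pi\mi a_l/k}\ket l,\qquad a_1=0,\quad a_l\in\mathds{Z}_k,
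\end{equation}
which satisfy
\begin{equation}\label{eqn:sinc}
  1+\rob\geq d\,\Big(\frac k\pi\sin\frac\pi k\Big)^2.
\end{equation}

Third, we obtain the exact constants for $n\gg d$ (see Appendix~D).
For the mean-robustness and all $n,d\geq2$,
\begin{equation}\label{eqn:mean}
  \frac\pi4(d-1)-8d\sqrt{\frac dn}\leq\rob_1^*\leq\frac\pi4(d-1).
\end{equation}
The limiting value $\pi(d-1)/4$ is thus reached to relative accuracy $\epsilon$ with only $O(d/\epsilon^2)$ states.
For the max-robustness, define $Z(s)=\int_0^\infty2r\,e^{-r^2+sr}\md r$ and
\begin{equation}\label{eqn:curve}
  x(s)=\frac{(Z')^2}{ZZ''},\qquad\alpha(s)=\frac{Z''}Z-1+\ln\frac{Z''}{Z^2}.
\end{equation}
If $d\to\infty$, $n/d\to\infty$, and $(\ln n)/d\to\alpha_0\in[0,\infty)$, then
\begin{equation}\label{eqn:law}
  \rob^*(n,d)/d\longrightarrow x(s_0),
\end{equation}
where $s_0$ is the smallest nonnegative solution of $\alpha(s)=\alpha_0$.
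For $\alpha_0=\infty$ the limit is one by Eq.~\eqref{eqn:gap}.
Since $\alpha(0)=0$ and $x(0)=\pi/4$, the maxima of the two measures agree to leading order throughout the range $d\ll n\leq e^{o(d)}$.
It takes exponentially many states to separate them.
Table~\ref{tab:results} collects these findings.

\begin{table}[t]
  \centering
  \begin{tabular}{|c|c|c|}
    \hline
    Regime & $\rob_1^*$ & $\rob^*$ \\ \hline
    $d=2$ & $0.7284$ for $n=5$ & $\cos(\pi/2n)$ \\
    $1\ll n=O(d)$ & $\Theta(n)$ & $\Theta(n)$ \\
    $1\ll d\ll n\leq e^{o(d)}$ & $\sim\pi d/4$ & $\sim\pi d/4$ \\
    $n=e^{\alpha_0d}$, $d\gg1$ & $\sim\pi d/4$ & $\sim x(s_0)d$ \\
    $n\to\infty$, $d$ fixed & $\pi(d-1)/4$ & $d-1$ \\ \hline
  \end{tabular}
  \caption{Largest mean- and max-robustness of $n$ states in dimension $d$.}
  \label{tab:results}
\end{table}

\textit{Quantum measurements.---}
The robustness $\rob(\mathcal A)$ of a positive operator-valued measure (POVM) $\mathcal A=\{A_a\}_{a=1}^n$, as defined in Ref.~\cite{DULB21}, is the least $t$ for which there are commuting operators $D_a\geq A_a$ with $\sum_aD_a=(1+t)\id$.
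We show in Appendix~E that, for $n\geq2$ outcomes in dimension $d\geq2$,
\begin{equation}\label{eqn:povm}
  \frac{\min(n,d)}{28}\leq1+\max_{\mathcal A}\rob(\mathcal A)\leq\min(n,d).
\end{equation}
There we also prove two numerical observations of Ref.~\cite{DULB21} on qubits: the maximum is $1/\sqrt3$ for $n=3$ and $1/\sqrt2$ for $n=4$, attained by the trine and the tetrahedral POVM.

\textit{Set coherence as a quantum game.---}
Suppose that an opponent picks a basis and is restricted to states diagonal in it, after which the subchannel discrimination tasks most favourable to $\vec\varrho$ are played.
The average ratio of success probabilities that $\vec\varrho$ guarantees is $1+\rob_1(\vec\varrho)$, and $1+\rob(\vec\varrho)$ has a similar meaning~\cite{DULB21}.
Equation~\eqref{eqn:order} gives the cost of such an advantage.
A ratio $K$ requires at least $K$ states and $K$ dimensions, and $\lceil27K\rceil$ of each suffice.
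By Eq.~\eqref{eqn:mean}, the supremum of the average ratio in dimension $d$ is $1+\pi(d-1)/4$, to be compared with $d$ when the basis is imposed.
In large dimension, letting the opponent choose the basis thus reduces the best advantage only by the factor $\pi/4$.

\textit{Conclusion.---}
We determined the order of the largest advantage offered by set coherence for all numbers of states and all dimensions, its leading term for $n\gg d$, and its exact value in qubit cases left open in Ref.~\cite{DULB21}.
We have not found the leading constant for $n=O(d)$; when $d\gg n$ our bounds place it between $1/4$ and $1$.
The exact value of $\rob_1^*(n,2)$ for $n\geq7$ also remains open.
Finally, the sets behind Eqs~\eqref{eqn:order} and \eqref{eqn:mean} are random, and explicit ones would be useful for experiments.

\onecolumngrid
\appendix

\section{Appendix A: The most coherent set of five qubit states}

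In this Appendix we prove Eq.~\eqref{eqn:five}.
We write $a=\gamma_-$ and $b=\gamma_+$ for the roots of $x^2-3x+1$, and set $f(x)=\sqrt{c+x}$, $A=f(a)$, and $B=f(b)$.
The left-hand side of Eq.~\eqref{eqn:c} decreases with $c$, exceeds one at $6.5$, and is below one at $7$.
Hence $6.5<c<7$, and
\begin{equation}\label{eqn:AB}
  AB=\sqrt{c^2+3c+1}>7.9,\qquad(A+B)^2=2c+3+2AB>31.8.
\end{equation}

\subsection{An inequality for projectors}

We claim that every orthogonal projector $Q$ of rank two on $\mathds{R}^5$ satisfies
\begin{equation}\label{eqn:proj}
  \sum_{i<j}f(x_{ij})\leq5(A+B),\qquad x_{ij}:=25Q_{ij}^2.
\end{equation}
As the Gram matrix of a tight frame of the plane, $Q$ can be written $Q_{ij}=\frac25\sqrt{y_iy_j}\cos(\phi_i-\phi_j)$ with $y_i\geq0$, $\sum_iy_i=5$, and $\sum_iy_iz_i=0$, where $z_i=e^{2\mi\phi_i}$.
We will also see that equality forces all $y_i=1$ and the $z_i$ to form a regular pentagon.

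Let $\delta_i=y_i-1$, $v=\sum_i\delta_i^2$, $S_k=\sum_iy_i^k$, $P=|\sum_iy_i^2z_i|$, $T=|\sum_iy_i^2z_i^2|$, and $W=|\sum_iy_i^3z_i^3|$.
Define $M_k=\sum_{i<j}x_{ij}^k-5(a^k+b^k)$.
Expanding the powers of $x_{ij}=y_iy_j(2+z_i\bar z_j+\bar z_iz_j)$ gives
\begin{align}
  M_1&=-2v,\\
  M_2&=\mu_2+4P^2+T^2,&\mu_2&:=3S_2^2-8S_4-35,\\
  M_3&=\mu_3+15\Big|\sum_iy_i^3z_i\Big|^2+6\Big|\sum_iy_i^3z_i^2\Big|^2+W^2,&\mu_3&:=10S_3^2-32S_6-90.
\end{align}

Suppose first that $v>1/5$.
By concavity, the sum in Eq.~\eqref{eqn:proj} is at most $10\sqrt{c+3/2-v/5}$.
This is smaller than $5(A+B)$, because $(A+B)^2/4=c+3/2-5/[4(A+B)^2]>c+3/2-1/25$ by Eq.~\eqref{eqn:AB}.

From now on $v\leq1/5$.
Since $\sum_i\delta_i=0$, we have $|\delta_i|\leq\sqrt{4v/5}\leq0.4$ and $|\delta_i+\delta_j|\leq\sqrt{6v/5}<0.5$ for $i\neq j$.
It follows that
\begin{equation}
  0\leq\sigma:=S_3-5=\sum_i\delta_i^2(3+\delta_i)\leq3.4v,\qquad S_4-5=\sum_i\delta_i^2(6+4\delta_i+\delta_i^2)\leq7.76v.
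\end{equation}
In particular $S_3\leq5.7$, $S_4\leq6.6$, and, as $S_2=5+v$,
\begin{equation}\label{eqn:M2}
  M_2\geq\mu_2\geq-33v.
\end{equation}

We now bound the four terms of $M_3$.
Expanding in the $\delta_i$ gives
\begin{equation}\label{eqn:t1}
  \mu_3-20\mu_2=10\sigma^2-60v^2+\sum_i\delta_i^2\big[180+100\delta_i-32\delta_i^2(10+6\delta_i+\delta_i^2)\big]\leq55.6v^2+220v\leq232v.
\end{equation}
The identities $y^3=2y^2-y+y\delta^2$ and $y^3=y^2+y^2\delta$ give, respectively,
\begin{align}
  15\Big|\sum_iy_i^3z_i\Big|^2&\leq15(2P+1.4v)^2\leq75P^2+147v^2\leq75P^2+30v,\label{eqn:t2}\\
  6\Big|\sum_iy_i^3z_i^2\Big|^2&\leq6\big(T+\sqrt{S_4v}\big)^2\leq9T^2+18S_4v\leq9T^2+119v.\label{eqn:t3}
\end{align}
For the last term, let $e_k$ be the elementary symmetric polynomials of the numbers $\zeta_i=y_iz_i$.
As $e_1=0$, Newton's identities give $T=2|e_2|$ and $W=3|e_3|$.
Moreover $e_3=e_5\sum_{i<j}(\zeta_i\zeta_j)^{-1}$ and $1/\bar\zeta_i=\zeta_i(1+\epsilon_i)$ with $\epsilon_i=y_i^{-2}-1$.
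Using $e_1=0$ once more,
\begin{equation}
  |e_3|=|e_5|\,\Big|e_2-\sum_i\epsilon_i\zeta_i^2+\sum_{i<j}\epsilon_i\epsilon_j\zeta_i\zeta_j\Big|.
\end{equation}
Here $|e_5|=\prod_iy_i\leq1$ and $\sum_i|\epsilon_i\zeta_i^2|=\sum_i|\delta_i|(2+\delta_i)\leq\sqrt{v(20+v)}\leq4.5\sqrt v$.
From $1+t\leq e^t$ we also get
\begin{equation}
  |e_5\epsilon_i\epsilon_j\zeta_i\zeta_j|=|\delta_i\delta_j|(2+\delta_i)(2+\delta_j)\prod_{k\neq i,j}y_k\leq4e^{-(\delta_i+\delta_j)/2}|\delta_i\delta_j|\leq4e^{1/4}|\delta_i\delta_j|.
\end{equation}
As $\sum_{i<j}|\delta_i\delta_j|\leq2v$ and $24e^{1/4}<31$, we obtain $W\leq L+31v$ with $L=1.5T+13.5\sqrt v$.
Multiplying by $W\leq S_3\leq5.7$ gives $W^2\leq(W^2+L^2)/2+177v$, so that
\begin{equation}\label{eqn:t4}
  W^2\leq L^2+354v\leq4(1.5T)^2+\tfrac43(13.5)^2v+354v=9T^2+597v.
\end{equation}
Adding Eqs~\eqref{eqn:t1}, \eqref{eqn:t2}, \eqref{eqn:t3}, and \eqref{eqn:t4} yields
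\begin{equation}\label{eqn:M3}
  M_3\leq20M_2+978v-2T^2.
\end{equation}

We finish with Hermite interpolation, as is customary in energy minimisation~\cite{CK07}.
With $\kappa=c+3+AB>17$ and $\Lambda=2AB(A+B)^2>15.8(2\kappa-3)$, the cubic tangent to $f$ at $a$ and $b$ is
\begin{equation}
  H(x)=A+\frac{\Lambda(x-a)+(x^2-3x+1)(x-\kappa)}{\Lambda(A+B)},
\end{equation}
as one checks using $\kappa-a=B(A+B)$, $\kappa-b=A(A+B)$, and $b-a=B^2-A^2$.
Since $f^{(4)}<0$, we have $f\leq H$ on $[0,\infty)$.
By Eqs~\eqref{eqn:M3} and \eqref{eqn:M2},
\begin{equation}
  \Lambda(A+B)\Big[\sum_{i<j}f(x_{ij})-5(A+B)\Big]\leq M_3-(\kappa+3)M_2+(\Lambda+3\kappa+1)M_1\leq(27\kappa+415-2\Lambda)v-2T^2.
\end{equation}
The coefficient of $v$ is less than $510-36\kappa<0$, which proves Eq.~\eqref{eqn:proj}.
Equality requires $v=T=0$.
The $\zeta_i=z_i$ are then unimodular with $e_1=e_2=0$, hence $e_4=e_5\bar e_1=0$ and $e_3=e_5\bar e_2=0$, so they form a regular pentagon.

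\subsection{The upper bound}

Let $G$ be the Gram matrix of five unit vectors $\vec q_j\in\mathds{R}^3$, and let $Q$ project onto a two-dimensional subspace of its kernel.
Then $\tr(GQ)=0$ reads $\sum_{i<j}G_{ij}Q_{ij}=-1$.
The Cauchy--Schwarz inequality gives
\begin{equation}\label{eqn:CS}
  \sqrt c\,\sqrt{1-G_{ij}^2}-5Q_{ij}G_{ij}\leq f(x_{ij}).
\end{equation}
Summing and applying Eq.~\eqref{eqn:proj}, then Eq.~\eqref{eqn:c}, we find
\begin{equation}\label{eqn:energy}
  \sum_{i<j}\|\vec q_i\times\vec q_j\|\leq\frac{5(A+B-1)}{\sqrt c}=5\sqrt c\,\Big(\frac1A+\frac1B\Big).
\end{equation}
Averaging over the five axes $\vec p=\vec q_i$, as in Ref.~\cite{DULB21}, shows that $\rob_1$ is at most $2/25$ times this sum.
This is the upper bound in Eq.~\eqref{eqn:five}.

In case of equality, $Q$ is fixed up to relabelling and conjugation by a diagonal sign matrix, and Eq.~\eqref{eqn:CS} forces $G_{ij}=-5Q_{ij}/f(x_{ij})$.
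There is thus at most one optimal configuration of lines.
These lines are distinct, so shortening any Bloch vector strictly lowers the average over the five axes, and optimal states must be pure.

\subsection{Attaining the bound}

For the cone of Eq.~\eqref{eqn:cone}, five pairs have inner product $g_1=h+(1-h)\sqrt a/2$ and five have $g_2=h-(1-h)\sqrt b/2$.
As $ab=1$ and $\sqrt b-\sqrt a=1$, we have $\sqrt b\,g_1-\sqrt a\,g_2=1$.
The choice $g_1=\sqrt b/B$ and Eq.~\eqref{eqn:c} then give $g_2=-\sqrt a/A$.
The corresponding sines are $\sqrt c/B$ and $\sqrt c/A$, so Eq.~\eqref{eqn:energy} is saturated.
From $6.5<c<7$ we get $0.52<g_1<0.54$ and $0.3<h<0.35$.

It remains to show that no axis does better than the $\vec q_i$, for which we use the following criterion.
Take unit vectors $\vec q_1\ldots\vec q_n$ on distinct lines, and let $F(\vec p)=\sum_j\|\vec p\times\vec q_j\|$ and $N_i(\vec p)=\sum_{j\neq i}\|\vec p\times\vec q_j\|$.
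Assume that each $\vec q_i$ is a critical point of $N_i$ on the sphere, with the same value $F_0$, and that for all unit $\vec p$
\begin{equation}\label{eqn:crit}
  \sum_j(\vec p\cdot\vec q_j)^2\leq\tau,\qquad\text{where}\quad F_0\leq\min(4,\,n-5\tau/7).
\end{equation}
Then $\min F=F_0$.
Indeed, let $\theta_j\in[0,\pi/2]$ be the angle between the lines of $\vec p$ and $\vec q_j$.
If all $\sin\theta_j\geq2/5$, then $\sin\theta_j=1-\cos^2\theta_j/(1+\sin\theta_j)\geq1-\frac57\cos^2\theta_j$, so $F(\vec p)\geq F_0$.
Otherwise some $\tan(\theta_i/2)<1/4$.
The function $N_i$ is a seminorm on $\mathds{R}^3$ with gradient $F_0\vec q_i$ at $\vec q_i$, so $N_i(\vec p)\geq F_0|\vec p\cdot\vec q_i|$ by convexity.
Hence $F(\vec p)\geq F_0\cos\theta_i+\sin\theta_i\geq F_0$.

For the cone, criticality holds because it maximises the sum in Eq.~\eqref{eqn:energy}.
The eigenvalues of $\sum_j\vec q_j\vec q_j^{\,T}$ are $5h$ and $5(1-h)/2$, so we can take $\tau=7/4$.
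Finally $F_0\leq2+2\sqrt{1-0.52^2}<15/4$.
Thus $\rob_1=F_0/5$, which completes the proof.

\section{Appendix B: Coherent sets from spread subspaces}

In this Appendix we prove that, for positive integers $r$ and $m\leq d$ with $nr-m-1>n$,
\begin{equation}\label{eqn:master}
  1+\rob_1^*(n,d)\geq\frac{m\beta^2}{nr},\qquad\beta:=\frac{\sqrt{nr-m-1}-\sqrt n}{\sqrt r}.
\end{equation}
For $r=8$ and $m=\min(n,d)$ we have $nr-m-1\geq6.5n$, and Eq.~\eqref{eqn:order} follows from $(\sqrt{6.5}-1)^2/64>1/27$.
The choice $r=2k$ and $m=nk-1$ gives Eq.~\eqref{eqn:quarter}.

We start from a block version of Kashin's subspaces~\cite{Kas77}.
Embeddings of this type were used in Ref.~\cite{FHS13} to derive uncertainty relations.
Let $a_N$ be the mean norm of a standard Gaussian vector of $\mathds{R}^N$, which satisfies $\sqrt{N-1}<a_N\leq\sqrt N$.
Gordon's theorem~\cite{Gor88} states that, for a nonempty closed set $S$ of unit vectors of $\mathds{R}^M$, an $N\times M$ standard Gaussian matrix $\Gamma$, and a standard Gaussian vector $g\in\mathds{R}^M$,
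\begin{equation}
  \E\min_{y\in S}\|\Gamma y\|\geq a_N-\E\max_{y\in S}g\cdot y.
\end{equation}
Take $M=nr$ and $N=nr-m$, split vectors into $n$ blocks of size $r$, and let $S$ consist of the unit vectors with $\sum_j\|y_j\|\leq\beta$.
On this set,
\begin{equation}
  g\cdot y\leq\sum_j\|g_j\|\|y_j\|\leq a_r\beta+\Big[\sum_j(\|g_j\|-a_r)^2\Big]^{1/2}.
\end{equation}
Each $\|g_j\|$ has variance $r-a_r^2<1$, so the right-hand side has mean at most $\beta\sqrt r+\sqrt n=\sqrt{N-1}<a_N$.
Therefore the kernel of some $\Gamma$ avoids $S$, which is also trivially true if $S$ is empty.
This yields an $m$-dimensional subspace on which $\sum_j\|y_j\|\geq\beta\|y\|$.
The inequality persists for complex combinations $y+\mi y'$, since
\begin{equation}
  \sum_j\sqrt{\|y_j\|^2+\|y_j'\|^2}\geq\Big[\Big(\sum_j\|y_j\|\Big)^2+\Big(\sum_j\|y_j'\|\Big)^2\Big]^{1/2}.
\end{equation}
Let $K_1\ldots K_n$ be the $r\times d$ blocks of a partial isometry from $\mathds{C}^d$ onto the complexified subspace.
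Then $\Pi=\sum_jK_j^\dagger K_j$ is a projector of rank $m$, and $\sum_j\|K_ju\|\geq\beta\|\Pi u\|$ for all $u\in\mathds{C}^d$.

Now fix any orthonormal basis $\{u_i\}$ and put $\ell_j=\sum_i\|K_ju_i\|$.
On the one hand,
\begin{equation}\label{eqn:ell}
  \sum_j\ell_j\geq\beta\sum_i\|\Pi u_i\|\geq\beta\sum_i\|\Pi u_i\|^2=\beta m.
\end{equation}
On the other hand, let $D\geq K_j^\dagger K_j$ be diagonal in this basis, with entries $D_i$.
If $D_i=0$ then $K_ju_i=0$, and we omit this index.
The matrix $K_jD^{-1/2}$ is a contraction of rank at most $r$, so $\sum_i\|K_ju_i\|^2/D_i\leq r$.
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eqn:trD}
  \tr D\geq\ell_j^2/r.
\end{equation}

Finally, let $w_j=\tr K_j^\dagger K_j$ and $\varrho_j=K_j^\dagger K_j/w_j$, with $\varrho_j$ arbitrary if $w_j=0$.
Since $\sum_jw_j=m$, the robustnesses in the basis $\{u_i\}$ satisfy
\begin{equation}
  \sum_j[1+C(\varrho_j)]\geq\sum_{j:\,w_j>0}\frac{\ell_j^2}{rw_j}\geq\frac{(\sum_j\ell_j)^2}{rm}\geq\frac{m\beta^2}r.
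\end{equation}
As the basis was arbitrary, Eq.~\eqref{eqn:master} follows.

\section{Appendix C: Approaching maximal coherence in every basis}

In this Appendix we prove Eqs~\eqref{eqn:gap} and \eqref{eqn:sinc}.

\subsection{Phase states}

For every unitary $U$ there is a unit vector $\varphi$ such that all entries of both $\varphi$ and $U\varphi$ have modulus $1/\sqrt d$~\cite{IW15,KJR14}.
This is a consequence of the nondisplaceability of the Clifford torus~\cite{BEP04}.
For a uniformly random angle $\theta$, round the phases of $e^{\mi\theta}\varphi$ to the nearest multiples of $2\pi/k$.
Up to a global phase, the result $\psi$ is one of the states of Eq.~\eqref{eqn:phase}.
Each rounding error is uniform on $[-\pi/k,\pi/k]$, so the mean of $\langle\psi|e^{\mi\theta}\varphi\rangle$ is $(k/\pi)\sin(\pi/k)$.
Some phase state therefore obeys
\begin{equation}
  \frac{\|U\psi\|_1}{\sqrt d}\geq|\langle U\psi|U\varphi\rangle|\geq\frac k\pi\sin\frac\pi k,
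\end{equation}
which is Eq.~\eqref{eqn:sinc}.
Now take $k=\lfloor n^{1/(d-1)}\rfloor$ and repeat states until there are $n$ of them.
From $\sin^2t\geq t^2-t^4/3$ we get
\begin{equation}
  \frac{d-1-\rob^*}d\leq\min\Big(1,\frac{\pi^2}{3k^2}\Big)\leq\frac8{(k+1)^2}\leq8n^{-2/(d-1)}.
\end{equation}

\subsection{A bound for arbitrary sets}

Let $X=\|\psi\|_1^2/d\in(0,1]$ for a Haar-random unit vector $\psi$.
Given any states $\varrho_j$, let $X_j=[1+C(U\varrho_jU^\dagger)]/d$ for a Haar-random $U$.
Decomposing $\varrho_j$ into pure states and using convexity gives $\E(X_j-x)_+\leq\E(X-x)_+$ for all $x$.
Since $\max_jX_j\leq x+\sum_j(X_j-x)_+$, and a minimum is at most a mean,
\begin{equation}\label{eqn:union}
  \frac{1+\rob^*}d\leq x+n\,\E(X-x)_+\leq x+n\,\Prob(X\geq x).
\end{equation}

The vector $u=(|\psi_i|)_i$ is distributed as $r/\|r\|$, where the $r_i$ are independent with density $2re^{-r^2}$.
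In polar coordinates one sees that $u$ is independent of $\|r\|$ and has density $2^\nu\nu!\prod_iu_i$ on the positive part of the unit sphere, where $\nu=d-1$.
The component of $u$ along $(1,\ldots,1)/\sqrt d$ is $\sqrt X$.
Its orthogonal component $z\in\mathds{R}^\nu$ has $\|z\|^2=1-X$, and the surface element is $\md z/\sqrt X$.
The arithmetic--geometric mean inequality gives $\prod_iu_i\leq(X/d)^{d/2}$ and $2^\nu\nu!\leq d^\nu$, so the density of $z$ is at most $d^{\nu-d/2}$.
The unit ball of $\mathds{R}^\nu$ has volume at most $(2\pi e/\nu)^{\nu/2}$, and $(d/\nu)^\nu\leq d$.
Therefore
\begin{equation}
  \Prob(X\geq1-t)\leq d^{\nu-d/2}(2\pi et/\nu)^{\nu/2}\leq(2\pi et)^{\nu/2}.
\end{equation}
Set $\epsilon=n^{-2/\nu}/(2\pi e)$.
Integrating over $t\in[0,\epsilon]$ gives $n\,\E(X-1+\epsilon)_+\leq\epsilon/(1+\nu/2)\leq2\epsilon/3$.
Equation~\eqref{eqn:union} with $x=1-\epsilon$ then yields $d-1-\rob^*\geq d\epsilon/3$.
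This proves the remaining half of Eq.~\eqref{eqn:gap}, as $6\pi e<52$.

\section{Appendix D: Exact constants for large sets}

In this Appendix we prove Eqs~\eqref{eqn:mean} and \eqref{eqn:law}, keeping the notation $X$ and $r$ of Appendix~C.

\subsection{The mean-robustness}

The Haar mean of $\|\psi\|_1^2$ is $\E(\sum_ir_i)^2/\E\|r\|^2=1+\pi(d-1)/4$, a known value~\cite{BSZW16}.
Averaging over $U$ and using convexity gives the upper bound in Eq.~\eqref{eqn:mean}.
This is the argument used in Ref.~\cite{Kod26} for the relative entropy.

For the lower bound, draw $\psi_1\ldots\psi_n$ independently from the Haar measure, and let $\Delta$ be the mean of $\pi(d-1)/4-\rob_1$ for this random set.
We use two standard tools~\cite{Ver18}.
By Gaussian symmetrisation, $\E\sup_f[\E f-\frac1n\sum_jf(\psi_j)]\leq\frac{\sqrt{2\pi}}n\E\sup_f\sum_jg_jf(\psi_j)$ for a class of functions $f$, with independent standard Gaussians $g_j$.
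By the Sudakov--Fernique inequality, enlarging the variances of all increments of a centred Gaussian process cannot lower its expected supremum.
Since $t\mapsto t^2$ is $2\sqrt d$-Lipschitz on $[0,\sqrt d]$, these give
\begin{equation}
  \Delta\leq\frac{\sqrt{2\pi}}n\E\sup_U\sum_jg_j\|U\psi_j\|_1^2\leq\frac{\sqrt{8\pi d}}n\E\sup_U\sum_jg_j\|U\psi_j\|_1\leq\frac{d\sqrt{8\pi d}}n\E\sup_{\|u\|=1}\sum_jg_j|\langle u|\psi_j\rangle|,
\end{equation}
where the last step optimises each row of $U$ separately.
The increments of the last process are dominated by those of $\mathrm{Re}\sum_j(g_j+\mi g_j')\langle u|\psi_j\rangle$, with $g_j'$ further independent standard Gaussians.
The supremum of the latter is $\|\sum_j(g_j+\mi g_j')\psi_j\|$, whose mean is at most $\sqrt{2n}$.
Thus $\Delta\leq4\sqrt\pi\,d\sqrt{d/n}\leq8d\sqrt{d/n}$, and some realisation attains the claimed bound.

\subsection{The max-robustness}

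We first compute the tail of $X$.
This is an instance of Shao's self-normalised large deviations~\cite{Sha97}, and we give a direct derivation of the form we need.
Let $\Prob_s$ be the law under which the $r_i$ are independent with density $2re^{-r^2+sr}/Z$.
Their first two moments are $m_1=Z'/Z$ and $m_2=Z''/Z$, so under $\Prob_s$ the variable $X$ tends in probability to $m_1^2/m_2=x(s)$ as $d\to\infty$.

With $J=\int_0^\infty e^{-r^2+sr}\md r\leq\sqrt\pi e^{s^2/4}$, integration by parts gives
\begin{equation}\label{eqn:parts}
  Z=1+sJ,\qquad m_1=s/2+J/Z,\qquad m_2=1+sm_1/2.
\end{equation}
Hence $m_2\geq1+s^2/4$ and $\alpha(s)\geq\ln[(1+s^2/4)/(1+s\sqrt\pi)]$, which tends to infinity.
As $\alpha$ is continuous and $\alpha(0)=0$, the number $s_0$ exists, and $\alpha(s)<\alpha_0$ for $0\leq s<s_0$.

Fix $s>0$.
We have $\sum_ir_i=\sqrt{dX}\|r\|$, and under $\Prob=\Prob_0$ the variable $\|r\|^2$ is Gamma distributed with shape $d$ and independent of $X$.
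The law of $X$ under $\Prob_s$ therefore has the increasing density $L_d(x)=Z^{-d}\,\E\,e^{s\sqrt{dx}\|r\|}$ with respect to its law under $\Prob$.
By Laplace's method,
\begin{equation}
  \frac1d\ln L_d(x)\longrightarrow\lambda(x):=\max_{t>0}\big[s\sqrt{xt}+1-t+\ln t\big]-\ln Z,
\end{equation}
which is continuous and strictly increasing in $x$.
The bracket is concave in $t$.
For $x=x(s)$, Eq.~\eqref{eqn:parts} shows that it is stationary at $t=m_2$ and that $\lambda(x(s))=\alpha(s)$.
Now, for $0<\eta'\leq\eta$,
\begin{equation}
  \Prob(X\geq x(s)+\eta)\leq\frac1{L_d(x(s)+\eta)},\qquad\Prob(X\geq x(s)-\eta)\geq\frac{\Prob_s(|X-x(s)|\leq\eta')}{L_d(x(s)+\eta')}.
\end{equation}
Letting $d\to\infty$ and then $\eta'\to0$, we conclude that
\begin{equation}\label{eqn:ld}
  \limsup_{d\to\infty}\frac1d\ln\Prob(X\geq x(s)+\eta)<-\alpha(s)\leq\liminf_{d\to\infty}\frac1d\ln\Prob(X\geq x(s)-\eta).
\end{equation}
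In particular $\alpha(s)\geq0$.

For the upper bound in Eq.~\eqref{eqn:law}, take $s=s_0$ if $\alpha_0>0$, and an arbitrarily small $s>0$ if $\alpha_0=0$.
Then $n\,\Prob(X\geq x(s)+\eta)\to0$ for every $\eta>0$, and Eq.~\eqref{eqn:union} gives $\limsup\rob^*/d\leq x(s_0)$.

The lower bound follows from Eq.~\eqref{eqn:mean} if $\alpha_0=0$.
Otherwise we combine random states with a net, in the manner of Ref.~\cite{HLSW04}.
Fix $0<s<s_0$ and $0<\eta<1$, and let $p=\Prob(X\geq x(s)-\eta)$.
By Eq.~\eqref{eqn:ld}, $np$ grows exponentially with $d$.
By the usual volume argument, the unitary group has an $\eta$-net in operator norm with at most $(3/\eta)^{2d^2}$ elements.
For $n$ independent Haar-random states, the probability that some $U$ of the net has $\|U\psi_j\|_1^2/d<x(s)-\eta$ for all $j$ is at most $(3/\eta)^{2d^2}e^{-np}$, which tends to zero.
As $\|U\psi\|_1^2/d$ is $2$-Lipschitz in $U$, we get $(1+\rob^*)/d\geq x(s)-3\eta$ for large $d$.
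Letting $\eta\to0$ and $s\to s_0$ finishes the proof.

\section{Appendix E: Maximal set coherence of measurements}

In this Appendix we prove the statements about POVMs.
The upper bound in Eq.~\eqref{eqn:povm} follows from the two feasible choices $D_a=\id$ and $D_a=d\,\mathrm{diag}(A_a)$.

For the lower bound, take $m=d$ in Appendix~B, so that the operators $A_a=K_a^\dagger K_a$ form a POVM.
By Eqs~\eqref{eqn:ell} and \eqref{eqn:trD}, any feasible point satisfies
\begin{equation}
  1+t=\frac1d\sum_a\tr D_a\geq\frac{(\sum_a\ell_a)^2}{dnr}\geq\frac{d\beta^2}{nr}.
\end{equation}
For $d\leq n$, the choice $r=8$ gives $d/27$ as before.
For $d>n$, take $r=\lfloor8d/n\rfloor\geq8$.
Then $d\geq nr/8$ and $nr-d-1\geq n(7r-5)/8$, so that
\begin{equation}
  1+t\geq\frac n8\bigg(\sqrt{\frac78-\frac5{8r}}-\frac1{\sqrt r}\bigg)^2>\frac n{28},
\end{equation}
the middle expression being smallest at $r=8$.

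For qubits, write $A_a=\frac12\tr(A_a)\id+w_a\vec u_a\cdot\vec\sigma$ with unit vectors $\vec u_a$ and $w_a\geq0$.
Then $\sum_aw_a\leq1$ and $\sum_aw_a\vec u_a=0$.
In the basis $\vec p$, the off-diagonal entry of $A_a$ has modulus $o_a=w_a\|\vec p\times\vec u_a\|$.
A diagonal $D_a\geq A_a$ has trace at least $\tr A_a+2o_a$, and the choice $D_a=\mathrm{diag}(A_a)+o_a\id$ is feasible.
Hence $\rob(\mathcal A)=\min_{\vec p}\sum_ao_a$.

To bound this expression from above we may rescale the weights so that $\sum_aw_a=1$, unless they all vanish, in which case $\rob(\mathcal A)=0$.
The matrix $\Omega=\sum_aw_a\vec u_a\vec u_a^{\,T}$ then has unit trace and rank at most $\min(n-1,3)$.
Choosing $\vec p=\vec u_b$ with probability $w_b$ and applying the Cauchy--Schwarz inequality gives
\begin{equation}
  \rob(\mathcal A)^2\leq\Big(\sum_{a\neq b}w_aw_b\|\vec u_a\times\vec u_b\|\Big)^2\leq\Big(1-\sum_aw_a^2\Big)\big(1-\tr\Omega^2\big)\leq\Big(1-\frac1n\Big)\Big(1-\frac1{\min(n-1,3)}\Big).
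\end{equation}
The right-hand side is $1/3$ for $n=3$ and $1/2$ for $n=4$.
The trine and the tetrahedron satisfy the criterion of Eq.~\eqref{eqn:crit} with $(F_0,\tau)=(\sqrt3,3/2)$ and $(2\sqrt2,4/3)$ respectively, criticality being a consequence of their rotational symmetry about each vector.
Their robustnesses are thus $F_0/n=1/\sqrt3$ and $1/\sqrt2$, and both are optimal.

\end{document}
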